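\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ob}{\overline{\omega}}

\begin{document}

\title{\bf Green functions by the method of images\\
for killed random walks related to Sp{\boldmath$(4)$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For each $n\geq 3$, Raschel determined the asymptotic, in every direction,
of the Green function of a killed zero-drift walk in the quarter-plane whose
group has order $2n$. When $n=4$, this is the walk in the Weyl chamber of
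$\mathrm{Sp}(4)$. We give a short and self-contained proof of his theorem.
The Green function is written down as an alternating sum over $2n$ images, and
this formula is checked directly. One estimate of an integral over $[0,1]$
then covers all directions at once, and provides an error term.
\end{abstract}

\noindent{\it AMS Subject Classification: primary 60G50, 31C35; secondary 31C20}

\section{Introduction and main results}
\label{sec:intro}

The behavior at infinity of the Green function of a random walk killed at the
boundary of a cone determines its Martin compactification, hence its positive
harmonic functions \cite{Dynkin}. It also tells where the walk is absorbed. In
the quarter-plane and for a \emph{non-zero drift}, these questions are treated
by Ignatiouk-Robert and Loree \cite{IL} and by Kurkova and Raschel \cite{KR}.

For a \emph{zero drift}, the first results concerned special situations, such as
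walks on weight lattices (Biane \cite{Bi1,Bi2}), cartesian products (Picardello
and Woess \cite{PW}) and half-planes (Uchiyama \cite{U}). Raschel \cite{R} then
considered a family of walks in the quarter-plane, indexed by an integer $n\geq 3$,
which contains Biane's walk for $\mathrm{Sp}(4)$. He obtained a fully explicit
equivalent of the Green function, valid along the axes as well as in the
interior. His proof follows the analytic approach of \cite{FIM}. Two unknown
generating functions, tied by a functional equation, are continued
meromorphically through $2n$ sectors. A double Cauchy integral is next reduced
to a single one. Its contour is finally adapted to the direction and cut in
three parts, the vertical direction being a separate case.

Later, Duraj, Raschel, Tarrago and Wachtel \cite{DRTW} found the asymptotic of
the Green function for a large class of centered walks in convex cones. Their
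theorems are much more general, but they rest on the limit theorems of Denisov
and Wachtel \cite{DW} and on a coupling with Brownian motion, and the harmonic
function and the boundary factor that appear there are not given in closed
form. For wedges of opening $\pi/n$, the harmonic polynomial of a general walk
without overshoot has recently been constructed by Denisov, Elizarov and
Wachtel \cite{DEW}.

\emph{The purpose of this article is to prove the theorem of \cite{R}, with its
constant and in all directions, using only the Markov property, Cauchy's theorem
for rational functions and two elementary integrals.} No result of the papers
above is assumed in the proof.

\subsection{The random walks and their group}
\label{sub:walks}

Fix an integer $n\geq 3$ and put
\[
  \theta=\pi/n,\qquad c=\cos\theta,\qquad s=\sin\theta,\qquad
  \omega=\exp(\imath\theta).
\]
Let $(S_k)_{k\geq0}$ be the random walk on $\Z^2$ that makes each of the jumps
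$\pm(1,0)$ with probability $s^2/2$ and each of the jumps $\pm(1,-1)$ with
probability $c^2/2$. Its transition operator is denoted by $P$, and a function
$h$ is harmonic at the points where $Ph=h$. The walk is killed at the time $\tau$
when it leaves $D=\{(i,j): i,j\geq1\}$; it then stands on one of the two axes
bounding $\Z_+^2=\{(i,j): i,j\geq 0\}$. The Green function is
\[
  G(u,v)=\sum_{k\geq0}\mathbb{P}_u[S_k=v,\ \tau>k],\qquad u,v\in D.
\]

To $d=(i,j)\in\Z^2$ we attach the integers $p(d)=i+2j$ and $q(d)=i$, and the
\emph{discrete exponential}
\begin{equation}
\label{eq:E}
  E_d=A^{p(d)}B^{q(d)},\qquad\text{where}\quad
  A(z)=\frac{1+\omega z}{1-\omega z},\quad
  B(z)=\frac{1+\ob z}{1-\ob z}.
\end{equation}
The \emph{group of the walk} is the dihedral group $W$ generated by
$\xi(z)=1/z$ and $\eta(z)=\ob^{2}/z$. It consists of the maps
$z\mapsto\omega^{2k}z$, of sign $+1$, and $z\mapsto\omega^{2k}/z$, of sign
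$-1$, for $0\leq k\leq n-1$. Writing $[z^n]$ for the $n$th Taylor coefficient
at $0$, we set
\begin{equation}
\label{eq:f}
  f_n(u)=2n\,\Im\big([z^n]E_u(z)\big).
\end{equation}
These objects come from \cite{R}. The uniformization used there is
$x(z)=E_{(1,0)}(-z)$, $y(z)=E_{(0,1)}(-z)$, so that \eqref{eq:f} is exactly
the function called $f_n$ in that paper.

\subsection{Main results}

\begin{thm}
\label{thm:main}
Let $u\in D$. Then $f_n(u)>0$ and, for $v=(i,j)\in D$,
\[
  G(u,v)=\frac{2}{\pi}\,\frac{(n-1)!\,f_n(u)}{4^n\sin(2\pi/n)}\,
  \frac{\sin\big(n\arctan\big[\frac{j}{i+j}\tan(\pi/n)\big]\big)}
       {\big[\cos(\pi/n)^2(i^2+2ij)+j^2\big]^{n/2}}
  \left[1+O\Big(\frac{1}{ij}\Big)\right],
\]
where the implied constant depends only on $n$ and $u$.
\end{thm}

Since $ij\geq i+j-1$, the error tends to $0$ as soon as $i+j\to\infty$. This
contains Theorem~1 of \cite{R}, which is the corresponding equivalence when
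$j/i\to\tan\gamma$, $\gamma\in[0,\pi/2]$. We also recover the two consequences
drawn in \cite{R}.

\begin{cor}
\label{cor}
The Martin boundary of the killed walk is a single point. Moreover, as
$i\to\infty$ and $j\to\infty$ respectively,
\[
  \mathbb{P}_u[S_\tau=(i,0)]\sim\frac{n!\,f_n(u)}{2\pi(4c)^n\,i^{n+1}},\qquad
  \mathbb{P}_u[S_\tau=(0,j)]\sim\frac{n!\,f_n(u)}{2\pi\,4^n\,j^{n+1}}.
\]
\end{cor}

\subsection{Method of images and link with isoradial graphs}

This subsection explains the origin of the proof and is not needed to check it.
The map $d\mapsto p(d)\omega+q(d)\ob$ turns $(S_k)$ into a nearest neighbor walk
on a rectangular lattice, and $\Z_+^2$ into the wedge $0\leq\arg z\leq\theta$.
Unless $n=4$, the reflection in the slanted side does not preserve the walk, so
the usual reflection principle \cite{Bi2,GZ} does not apply.

One can, however, reflect the lattice together with the wedge. The $2n$ copies
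form a planar graph which is symmetric by construction. It is in general not
periodic, but it is \emph{isoradial}, and the jump probabilities correspond to
its critical conductances $\tan\theta$ and $\cot\theta$. On such graphs,
Kenyon \cite{K} expresses the fundamental solution of the Laplacian as an
integral of discrete exponentials; see also \cite{M,CS}. Summing over the
images of the starting point suggests formula \eqref{eq:images} below.

Our functional $L$ is thus a form of Kenyon's integral, and Lemma~\ref{lem:g} is
his formula for a rectangular lattice. Laplace's method is applied to integrals
of this type in both \cite{K} and \cite{R}. Formula \eqref{eq:integral} is a real
form of the integral reached in Section~4 of \cite{R}, and the positivity
argument of Section~\ref{sec:harm} is that of \cite{R}. What we add is the
derivation by images, which replaces the whole analysis of the functional
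equation, and the remark that one fixed path of integration serves for all
directions.

\medskip

Section~\ref{sec:expr} establishes the formula for $G$. Section~\ref{sec:harm}
deals with $f_n$, and Section~\ref{sec:asymp} contains the proofs of
Theorem~\ref{thm:main} and Corollary~\ref{cor}.

\section{Expression of the Green functions}
\label{sec:expr}

\subsection{Discrete exponentials and their integrals along rays}

We have $E_{d+d'}=E_dE_{d'}$ and
\[
  E_{(1,0)}(z)=\frac{1+2cz+z^2}{1-2cz+z^2},\qquad
  E_{(1,-1)}(z)=\frac{1-2\imath sz-z^2}{1+2\imath sz-z^2}.
\]
In both fractions, the product of the numerator and the denominator is
$\Pi=(1-\omega^2z^2)(1-\ob^2z^2)$. Hence
\[
  E_{(1,0)}+E_{(-1,0)}-2=16c^2z^2/\Pi,\qquad
  E_{(1,-1)}+E_{(-1,1)}-2=-16s^2z^2/\Pi .
\]
Adding these identities with weights $s^2/2$ and $c^2/2$ shows that
\begin{equation}
\label{eq:harm}
  d\mapsto E_d(z)\ \text{ is harmonic on }\Z^2\text{, for every }
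  z\notin\{\pm\omega,\pm\ob\}.
\end{equation}
Next, $A\circ\xi=-B$, $B\circ\xi=-A$, $A\circ\eta=-A$, and $p(d)+q(d)$ is even.
With the notation $(i,j)^*=(i+2j,-j)$, which exchanges $p$ and $q$, we get
$E_d(0)=E_d(\infty)=1$ and
\begin{equation}
\label{eq:sym}
\begin{aligned}
  E_d\circ\xi&=E_{d^*}, &\qquad E_{(0,j)}\circ\eta&=E_{(0,j)},\\
  E_d(-z)&=E_{-d}(z), & E_d(1/\overline z)&=\overline{E_d(z)}.
\end{aligned}
\end{equation}

Let $\mathcal R$ be the set of rational functions $R$ with all their poles on
the unit circle and such that $R(0)=R(\infty)=1$ and $R(z)R(-z)=1$. It contains
the $E_d$. It is stable under products, and under the changes of variable
$\sigma(z)=\lambda z^{\pm1}$ with $|\lambda|=1$.

All rays go from $0$ to $\infty$; all half-planes are open and bounded by a line
through $0$. Call a ray \emph{admissible} for $R\in\mathcal R$ if it lies in a
half-plane that contains no pole of $R$. When there is such a ray $\ell$, put
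\[
  L(R)=C\int_\ell\big(R(z)-1\big)\frac{\mathrm{d}z}{z},\qquad
  C=\frac{1}{\pi\sin2\theta}.
\]

\begin{lem}
\label{lem:L}
$L(R)$ does not depend on the admissible ray, and $L(R\circ\sigma)=L(R)$ for
$\sigma(z)=\lambda z^{\pm1}$, $|\lambda|=1$.
\end{lem}

\begin{proof}
The function $(R(z)-1)/z$ is bounded near $0$ and is $O(|z|^{-2})$ at infinity.
By Cauchy's theorem, the integral is unchanged when the ray turns without meeting
a pole. Two pole-free half-planes either overlap or are opposite. In the second
case one of the two rays separating them is pole-free, because $R(z)R(-z)=1$
forbids opposite poles. In both cases, we can therefore turn one admissible ray
into the other. Finally, $\sigma$ maps half-planes to half-planes and rays to
rays, and preserves the measure $\mathrm{d}|z|/|z|$ on rays.
\end{proof}

\begin{lem}
\label{lem:rays}
The ray $\R_+$ is admissible for:
\begin{itemize}
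\item[\textnormal{(i)}] $E_d$, if $p(d)\leq0$ or $q(d)\leq0$;
\item[\textnormal{(ii)}] $(E_u\circ w)E_{-v}$, if $u,v\in\Z_+^2$ and
$w\in W\setminus\{1,\xi\}$.
\end{itemize}
\end{lem}

\begin{proof}
This ray lies in both half-planes
\[
  H_+=\{-\theta<\arg z<\pi-\theta\},\qquad H_-=\{\theta-\pi<\arg z<\theta\}.
\]

(i) Among the four possible poles $\pm\omega,\pm\ob$, the half-plane $H_-$
contains only $\ob$, which is not a pole if $p(d)\leq0$. Likewise $H_+$ contains
only $\omega$, which is not a pole if $q(d)\leq0$.

(ii) The poles of $E_{-v}$ have arguments $\pi\pm\theta$. Those of $E_u\circ w$
are among the two points $w^{-1}(\omega^{\pm1})$, whose arguments are
$(2m\pm1)\theta$ for some $1\leq m\leq n-1$. If $2m\leq n$, all these arguments
lie in $[\theta,\pi+\theta]$ and $H_-$ is pole-free. Otherwise they lie in
$[\pi-\theta,2\pi-\theta]$ and $H_+$ is pole-free.
\end{proof}

For each $d$, case (i) applies to $d$ or to $-d$. Since $E_{-d}(z)=E_d(-z)$,
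the function $g(d)=L(E_d)$ is defined on the whole of $\Z^2$, and it is even by
Lemma~\ref{lem:L}.

\begin{lem}
\label{lem:g}
We have $g-Pg=\mathbf 1_{\{0\}}$.
\end{lem}

\begin{proof}
By \eqref{eq:harm}, $g_+(d)=C\int_0^\infty(E_d(t)-1)\,\mathrm{d}t/t$ is harmonic
on $\Z^2$. By Lemma~\ref{lem:rays}, $g=g_+$ outside the cone $\{p>0,\,q>0\}$.
A jump changes each of $p$ and $q$ by $\pm1$, so $g$ is harmonic wherever
$p<0$ or $q<0$. Being even, it is harmonic at every $d\neq0$.

Among $0$ and its four neighbors, only $(1,0)$ belongs to the cone, and
$g(1,0)=g(-1,0)=g_+(-1,0)$. Therefore
\begin{align*}
  (g-Pg)(0)&=\frac{s^2}{2}\big[g_+(1,0)-g_+(-1,0)\big]\\
  &=\frac{Cs^2}{2}\int_{-\infty}^{\infty}\frac{4c\,\mathrm{d}t}{(t-c)^2+s^2}
  =2\pi scC=1.\qedhere
\end{align*}
\end{proof}

\subsection{The sum over images}

\begin{prop}
\label{prop:G}
For all $u,v\in D$,
\begin{equation}
\label{eq:images}
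  G(u,v)=\sum_{w\in W}\sgn(w)\,L\big((E_u\circ w)E_{-v}\big).
\end{equation}
If $p(v)\geq p(u)$, this reads
\begin{equation}
\label{eq:integral}
  G(u,v)=-2C\,\Im\int_0^1\Phi_u(t)E_{-v}(t)\frac{\mathrm{d}t}{t},\qquad
  \Phi_u(t)=2\sum_{k=0}^{n-1}\Im E_u(\omega^{2k}t).
\end{equation}
\end{prop}

\begin{proof}
Fix $u\in D$, and let $\Gamma(v)$ be the right-hand side of \eqref{eq:images},
for $v\in\Z_+^2$. The terms $w=1$ and $w=\xi$ are $g(u-v)$ and $-g(u^*-v)$.
By Lemma~\ref{lem:rays}, all the others are integrals along $\R_+$.

\smallskip
$\ast$ \emph{$\Gamma-P\Gamma=\mathbf 1_{\{u\}}$ on $D$.} The terms
$w\notin\{1,\xi\}$ are harmonic on $D$ by \eqref{eq:harm}. For the other two,
apply Lemma~\ref{lem:g} and note that $u^*\notin D$.

\smallskip
$\ast$ \emph{$\Gamma$ vanishes on the axes.} By \eqref{eq:sym} we have
$E_{-v}\circ\sigma=E_{-v}$, with $\sigma=\xi$ if $v=(i,0)$ and $\sigma=\eta$ if
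$v=(0,j)$. By Lemma~\ref{lem:L}, the terms $w$ and $w\circ\sigma$ cancel.

\smallskip
$\ast$ \emph{$\Gamma$ is bounded.} All but finitely many $v\in\Z_+^2$ satisfy
$p(v)\geq p(u)$. For these, $p(u^*-v)\leq p(u-v)\leq0$, so $\R_+$ is admissible
for all the $2n$ terms. The constants $-1$ cancel in the alternating sum, and
$E_u(\omega^{2k}/t)$ is the conjugate of $E_u(\omega^{2k}t)$ for $t>0$. Thus
\[
  \Gamma(v)=\imath C\int_0^\infty\Phi_u(t)E_{-v}(t)\frac{\mathrm{d}t}{t}.
\]
The substitution $t\mapsto1/t$ changes the sign of $\Phi_u$ and conjugates
$E_{-v}$. Applying it on $[1,\infty)$ shows that $\Gamma(v)$ is the expression
in \eqref{eq:integral}. It is bounded in $v$, since $\Phi_u(t)=O(t)$ and
$|A(t)|=|B(t)|\geq1$ on $[0,1]$.

\smallskip
Iterating the first property and using the second, we obtain for $v\in D$ and
every $m\geq 1$
\[
  \Gamma(v)=\sum_{k<m}\mathbb{P}_v[S_k=u,\ \tau>k]
  +\mathbb{E}_v\big[\Gamma(S_m);\ \tau>m\big].
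\]
The second coordinate of the walk is a lazy simple random walk, so $\tau<\infty$
almost surely. As $\Gamma$ is bounded, the last term tends to $0$ and
$\Gamma(v)=G(v,u)$. The jumps being symmetric, reversing paths gives
$G(v,u)=G(u,v)$.
\end{proof}

\section{The harmonic function}
\label{sec:harm}

Summing over the $n$th roots of unity $\omega^{2k}$ retains only the powers of
$t^n$ in the Taylor series of $E_u$, whose constant term is real. As $\Phi_u$
is continuous on $[0,1]$, definition \eqref{eq:f} gives
\begin{equation}
\label{eq:Phi}
  \Phi_u(t)=f_n(u)\,t^n+O(t^{2n}),\qquad 0\leq t\leq1.
\end{equation}

\begin{prop}
\label{prop:f}
The function $f_n$ is harmonic, zero on the axes and positive on $D$.
\end{prop}

\begin{proof}
Harmonicity follows from \eqref{eq:harm}. Let $u=(i_0,j_0)\in\Z_+^2$, so that
$E_u=(AB)^{i_0}A^{2j_0}$. The expansions
\[
  AB=1+\frac{4c}{s}\sum_{m\geq1}\sin(m\theta)z^m,\qquad
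  A=1+2\sum_{m\geq1}\omega^mz^m
\]
show that $(AB)^{i_0}=\sum a_mz^m$ and $A^{2j_0}=\sum b_m\omega^mz^m$ with real
$a_m$ and $b_m$. Hence
\[
  f_n(u)=2n\sum_{m=1}^{n-1}a_{n-m}\,b_m\sin(m\theta).
\]
For $1\leq m\leq n-1$ we have $\sin(m\theta)>0$. In this range, $a_m$ is
therefore positive if $i_0\geq1$, and it is zero if $i_0=0$. The same holds for
$b_m$ and $j_0$.
\end{proof}

\section{Asymptotic of the Green functions}
\label{sec:asymp}

We now prove Theorem~\ref{thm:main}. Let $v=(i,j)\in D$. Leaving out finitely
many points, which only affects the implied constant, we may use
\eqref{eq:integral}. Put $N=i+j$ and $\zeta=ic+j\omega=r\exp(\imath\varphi)$.
Then $0<\varphi<\theta$, $\Re\zeta=cN$, $r\leq N$ and
\begin{equation}
\label{eq:polar}
  r^2=c^2(i^2+2ij)+j^2,\qquad \tan\varphi=\frac{j}{i+j}\tan\theta.
\end{equation}
All implied constants below depend only on $n$ and $u$.

\medskip
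\noindent\textit{\textbf{Estimate of the integral.}}
On $[0,1]$, the function $\alpha(t)=\log(1+\omega t)-\log(1-\omega t)$ is smooth,
$A=e^{\alpha}$, $B=e^{\overline\alpha}$, and
\[
  \alpha(t)=2\omega t+O(t^3),\qquad
  \Re\alpha(t)=\operatorname{artanh}\frac{2ct}{1+t^2}\geq ct.
\]
So $E_{-v}=e^{-\beta}$, where $\beta=(i+2j)\alpha+i\,\overline\alpha$ satisfies
\[
  \beta(t)=4\zeta t+O(Nt^3),\qquad \Re\beta(t)\geq2cNt.
\]
Using \eqref{eq:Phi} and the inequality
$|e^{-a}-e^{-b}|\leq|a-b|\,e^{-\min(\Re a,\Re b)}$, we get on $(0,1]$
\[
  \frac{\Phi_u(t)E_{-v}(t)}{t}=f_n(u)\,t^{n-1}e^{-4\zeta t}
  +O\big((Nt^{n+2}+t^{2n-1})\,e^{-2cNt}\big).
\]
The remainder has integral $O(N^{-n-2}+N^{-2n})=O(N^{-n-2})$. Moreover
$\int_0^\infty t^{n-1}e^{-4\zeta t}\,\mathrm{d}t=(n-1)!/(4\zeta)^n$, and the part
$t\geq1$ of this integral is exponentially small in $N$. Since
$-\Im\zeta^{-n}=\sin(n\varphi)/r^n$, formula \eqref{eq:integral} becomes
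\begin{equation}
\label{eq:final}
  G(u,v)=\frac{2C\,(n-1)!}{4^n}\,f_n(u)\,\frac{\sin(n\varphi)}{r^n}+O(N^{-n-2}).
\end{equation}

\medskip
\noindent\textit{\textbf{Conclusion.}}
By \eqref{eq:polar}, the first term of \eqref{eq:final} is the one announced. It
remains to see that it dominates the second, even next to the axes. We have
\begin{equation}
\label{eq:dist}
  r\sin\varphi=js,\qquad r\sin(\theta-\varphi)=ics.
\end{equation}
Thus $\delta=\min(\varphi,\theta-\varphi)$ is at least $cs\min(i,j)/N$, hence at
least $cs\,ij/N^2$. As $n\delta\leq\pi/2$,
\[
  \frac{\sin(n\varphi)}{r^n}=\frac{\sin(n\delta)}{r^n}
  \geq\frac{2n\delta}{\pi N^n}\geq\frac{2ncs}{\pi}\,\frac{ij}{N^{n+2}}.
\]
Since $f_n(u)>0$ by Proposition~\ref{prop:f}, the relative error in
\eqref{eq:final} is $O(1/(ij))$. Theorem~\ref{thm:main} is proved.\qed

\begin{proof}[Proof of Corollary~\ref{cor}]
For $u,u'\in D$, Theorem~\ref{thm:main} shows that the Martin kernel
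$G(u,v)/G(u',v)$ tends to $f_n(u)/f_n(u')$ however $v$ goes to infinity. This is
the first claim. Decomposing according to the last jump, we have for $i,j\geq2$
\begin{align*}
  \mathbb{P}_u[S_\tau=(i,0)]&=\tfrac{c^2}{2}\,G(u,(i-1,1)),\\
  \mathbb{P}_u[S_\tau=(0,j)]&=\tfrac{c^2}{2}\,G(u,(1,j-1))
  +\tfrac{s^2}{2}\,G(u,(1,j)).
\end{align*}
By \eqref{eq:polar} and \eqref{eq:dist}, $r\sim ci$ and
$\sin(n\varphi)\sim ns/(ci)$ in the first line, while $r\sim j$ and
$\sin(n\varphi)\sim ncs/j$ for both points of the second. Substituting in
\eqref{eq:final}, with $2C=1/(\pi sc)$, gives the two equivalents.
\end{proof}

\footnotesize

\begin{thebibliography}{99}

\bibitem{Bi1}
P.~Biane. Quantum random walk on the dual of $\mathrm{SU}(n)$.
{\em Probab. Theory Related Fields} 89 (1991) 117--129.

\bibitem{Bi2}
P.~Biane. Minuscule weights and random walks on lattices. In {\em Quantum
probability \& related topics}, 51--65. World Sci. Publ., River Edge, NJ, 1992.

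\bibitem{CS}
D.~Chelkak and S.~Smirnov. Discrete complex analysis on isoradial graphs.
{\em Adv. Math.} 228 (2011) 1590--1630.

\bibitem{DEW}
D.~Denisov, N.~Elizarov and V.~Wachtel. Harmonic polynomials and other exactly
computable characteristics for $2$-dimensional random walks in cones.
{\em Preprint} arXiv:2601.03866 (2026).

\bibitem{DW}
D.~Denisov and V.~Wachtel. Random walks in cones.
{\em Ann. Probab.} 43 (2015) 992--1044.

\bibitem{DRTW}
J.~Duraj, K.~Raschel, P.~Tarrago and V.~Wachtel. Martin boundary of random walks
in convex cones. {\em Ann. H. Lebesgue} 5 (2022) 559--609.

\bibitem{Dynkin}
E.~Dynkin. The boundary theory of Markov processes (discrete case).
{\em Uspehi Mat. Nauk} 24 (1969) 3--42.

\bibitem{FIM}
G.~Fayolle, R.~Iasnogorodski and V.~Malyshev.
{\em Random walks in the quarter-plane}. Springer-Verlag, Berlin, 1999.

\bibitem{GZ}
I.~Gessel and D.~Zeilberger. Random walk in a Weyl chamber.
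{\em Proc. Amer. Math. Soc.} 115 (1992) 27--31.

\bibitem{IL}
I.~Ignatiouk-Robert and C.~Loree. Martin boundary of a killed random walk on a
quadrant. {\em Ann. Probab.} 38 (2010) 1106--1142.

\bibitem{K}
R.~Kenyon. The Laplacian and Dirac operators on critical planar graphs.
{\em Invent. Math.} 150 (2002) 409--439.

\bibitem{KR}
I.~Kurkova and K.~Raschel. Random walks in $\Z_+^2$ with non-zero drift absorbed
at the axes. {\em Bull. Soc. Math. France} 139 (2011) 341--387.

\bibitem{M}
C.~Mercat. Exponentials form a basis of discrete holomorphic functions on a
compact. {\em Bull. Soc. Math. France} 132 (2004) 305--326.

\bibitem{PW}
M.~Picardello and W.~Woess. Martin boundaries of cartesian products of Markov
chains. {\em Nagoya Math. J.} 128 (1992) 153--169.

\bibitem{R}
K.~Raschel. Green functions for killed random walks in the Weyl chamber of
$\mathrm{Sp}(4)$. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 47 (2011)
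1001--1019. arXiv:0910.4355.

\bibitem{U}
K.~Uchiyama. The Green functions of two dimensional random walks killed on a line
and their higher dimensional analogues.
{\em Electron. J. Probab.} 15 (2010) 1161--1189.

\end{thebibliography}

\end{document}
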